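\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\oh}{\mathbb{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title[Closed currents and $L^2$-cohomology]{Closed currents on the boundary decide whether the $L^2$-cohomology of a smooth Stein surface is Hausdorff}
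\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 32V40, 32C35, 32U40}

\begin{document}

\begin{abstract}
Let $\Omega$ be a smoothly bounded pseudoconvex domain in an $n$-dimensional complex manifold, assumed K\"ahler if $n\geq3$. We show that $H^{n,n-1}_{L^2}(\Omega)$ vanishes if the boundary supports no nonzero closed positive $(1,1)$-current, that it is an infinite dimensional Hilbert space if the boundary is a union of compact complex hypersurfaces, and that it is non-Hausdorff in every other case. For a Stein domain in any complex surface, $\dbar$ therefore has closed range in degree $(2,1)$ if and only if there is no such current. We also answer two questions of Chakrabarti and Shaw on Ohsawa's domain, and show that the K\"ahler hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

By H\"ormander's theorem \cite{Ho}, the $L^2$-Dolbeault groups $H^{p,q}_{L^2}(\Omega)$, $q>0$, of a relatively compact Stein domain in a Stein manifold are zero. Chakrabarti and Shaw \cite{CS} discovered that in other ambient manifolds $\dbar$ need not even have closed range. They proved that $H^{2,1}_{L^2}(\oh)$ is not Hausdorff for a Stein domain $\oh$ with Levi-flat boundary, constructed by Ohsawa \cite{Oh} in the product of $\p^1$ and an elliptic curve. Their argument depends on two tori that disconnect $b\oh$, and on explicit knowledge of the holomorphic functions on the complement of $\ol\oh$.

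This leaves open which smooth domains behave in this way. We give a complete answer in the degree considered in \cite{CS}. Say that $b\Omega$ \emph{carries a closed current} if there is a nonzero $d$-closed positive current of bidegree $(1,1)$ on the ambient manifold with support in $b\Omega$. Integration over a compact complex hypersurface in $b\Omega$ is an example. The \emph{reduced} cohomology is the quotient of $\ker\dbar$ by the closure of the range of $\dbar$.

\begin{theorem}\label{thm-main}
Let $X$ be a complex manifold of dimension $n\geq2$, and suppose that $X$ is K\"ahler if $n\geq 3$. Let $\Omega\Subset X$ be a pseudoconvex domain with nonempty smooth boundary.
\begin{enumerate}[(a)]
\item If $b\Omega$ carries no closed current, then $H^{n,n-1}_{L^2}(\Omega)=0$.
\item If $b\Omega$ is a union of compact complex hypersurfaces, then $H^{n,n-1}_{L^2}(\Omega)$ is an infinite dimensional Hilbert space, and $\Omega$ is not Stein.
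\item In all remaining cases the range of $\dbar$ in $L^2_{n,n-1}(\Omega)$ is not closed, so that $H^{n,n-1}_{L^2}(\Omega)$ is not Hausdorff. The reduced cohomology has dimension at most one, and is zero if $\Omega$ is Stein.
\end{enumerate}
\end{theorem}

For Stein surfaces this takes the following form.

\begin{corollary}\label{cor-stein}
Let $\Omega$ be a relatively compact, smoothly bounded Stein domain in an arbitrary complex surface. The range of $\dbar$ is dense in the space of $\dbar$-closed forms in $L^2_{2,1}(\Omega)$, and the following are equivalent:
\begin{enumerate}
\item $H^{2,1}_{L^2}(\Omega)$ is not Hausdorff;
\item $H^{2,1}_{L^2}(\Omega)\neq0$;
\item $b\Omega$ carries a closed current;
\item $b\Omega$ contains an injectively immersed complex curve which is complete and has polynomial area growth.
\end{enumerate}
In particular, all four hold as soon as $b\Omega$ contains one compact complex curve.
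\end{corollary}

Thus the theorem of \cite{CS} is accounted for by either one of the two tori, and Levi-flatness plays no role. For instance, closed range also fails on the Stein domains of Diederich and Ohsawa \cite{DO} whose boundary is strongly pseudoconvex off an elliptic curve. In Section~\ref{sec-ex} we show that the K\"ahler hypothesis in Theorem~\ref{thm-main} is needed in every dimension $n\geq3$. We also show there that the range of $\dbar$ in degree $(p,1)$ on $\oh$ is dense in the kernel, and is not closed, for each of $p=0,1,2$. This answers the two questions at the end of \cite{CS}.

The proof has two parts. In Section~\ref{sec-hyp} we show that the cohomology is infinite dimensional exactly when $b\Omega$ carries a closed current. Almost harmonic forms which escape to the boundary produce such a current. Conversely, the support of such a current is laminated by complex hypersurfaces of polynomial growth, and forms with a pole just outside one of these are almost harmonic. In Section~\ref{sec-proof} we show that the reduced cohomology is too small to account for this, unless the boundary is a union of compact hypersurfaces.

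Further instances of non-closed range are given in \cite{LS,Sh}; in \cite{Sh} the domain is the Hartogs triangle in $\p^2$, whose boundary is not Lipschitz. The usual route to positive results is a bounded plurisubharmonic exhaustion, followed by weighted estimates as in \cite{BC}; see \cite{Ha} for an account. Sibony \cite{Si} constructs such an exhaustion when the boundary supports no positive $\partial\dbar$-closed current of bidimension $(1,1)$, a condition which no Levi-flat boundary satisfies. Canales \cite{Ca} proved that a real analytic Levi-flat hypersurface without transverse invariant measure in an algebraic surface bounds modifications of Stein domains. These two results are the closest to part (a). We know of no earlier condition of this kind that is both necessary and sufficient.

Several of the tools are borrowed. The growth estimate for leaves is Plante's argument \cite{Pl}, and the correspondence between closed currents and invariant measures is Sullivan's \cite{Su}. Concentrating forms near a variety in the boundary is familiar from the study of compactness \cite{FS} and of the worm domain \cite{Ba}. Section~\ref{sec-proof} uses the method of Castelnuovo and de Franchis, as in \cite{NR}, and a twist by flat unitary line bundles, as in \cite{GL}.

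\section{Definitions and notation}\label{sec-def}

Throughout, $X$ is a Hermitian manifold of dimension $n\geq2$ with fundamental form $\omega$ and volume form $dV=\omega^n/n!$. The $dz_j$ are taken orthonormal at a point where $\omega=i\sum dz_j\wedge d\ol z_j$. The domain $\Omega=\{\rho<0\}\Subset X$ is connected and pseudoconvex, with nonempty $\mathcal C^\infty$ boundary $M=b\Omega$. We write $HM$ for the complex tangent bundle of $M$, $\delta$ for the distance to $M$, and $d^c=i(\dbar-\partial)$. A tilde denotes extension by zero from $\Omega$ to $X$, and $\dbar$ has its maximal realization. The $L^2$-cohomology does not depend on the metric, so in Theorem~\ref{thm-main} we may assume
\begin{equation}\label{eq-H}
d(\omega^{n-2})=0. \tag{H}
\end{equation}
This is no restriction when $n=2$. It will be assumed only where stated.

It is convenient to pass to $(1,0)$-forms by the unitary map
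\[
J:L^2_{1,0}(\Omega)\to L^2_{n,n-1}(\Omega),\qquad J\alpha=\alpha\wedge\omega^{n-1}/(n-1)!,
\]
which is a constant multiple of the Hodge star. Let $\cD$ be the space of $\alpha\in L^2_{1,0}(\Omega)$ with $\partial\widetilde\alpha\in L^2$, and let $\partial_c$ be $\partial$ with this domain. Then $J\cD=\dom\dbar^*$ and $\norm{\dbar^*J\alpha}=\norm{\partial\alpha}$ (cf.\ \cite{CS0}). So $\dbar$ has closed range in $L^2_{n,n-1}(\Omega)$ if and only if $\partial_c$ has closed range. A form smooth on $\ol\Omega$ lies in $\cD$ if and only if $\alpha\wedge\partial\rho=0$ on $M$.

With $\Lambda$ the trace with respect to $\omega$, put
\[
\dv\alpha=-\Lambda(i\dbar\alpha),\qquad Pu=\dv\partial u=\Lambda(i\partial\dbar u).
\]
Then $\dbar J\alpha=i(\dv\alpha+A\alpha)\,dV$, where $A$ has order zero. The operator $P$ is real and elliptic, and annihilates constants. By the maximum principle and the Fredholm alternative, $P:W^1_0(\Omega)\to W^{-1}(\Omega)$ is an isomorphism. Set
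\[
Z=\ker\partial_c,\qquad B=\partial W^1_0(\Omega)\subset Z,\qquad
\cG=\{\alpha\in\cD:\dv\alpha=0\},\qquad \cA=\cG\cap Z .
\]
The operator $\Pi\alpha=\alpha-\partial P^{-1}\dv\alpha$ is a bounded projection on $L^2_{1,0}(\Omega)$ with kernel $B$. It maps $\cD$ onto $\cG$ and $Z$ onto $\cA$, and $\partial\Pi\alpha=\partial\alpha$. By Rellich's lemma,
\begin{equation}\label{eq-gauge}
\alpha_j\rightharpoonup0\ \text{ and }\ \sup_j\norm{\dv\alpha_j}<\infty
\quad\Longrightarrow\quad \norm{\Pi\alpha_j-\alpha_j}\to0 .
\end{equation}
A \emph{Weyl sequence} is a sequence $\alpha_j\in\cG$ with $\norm{\alpha_j}=1$, $\alpha_j\rightharpoonup0$ and $\norm{\partial\alpha_j}\to0$. Since $\dbar$ is overdetermined elliptic on $(1,0)$-forms, a weakly null sequence with $\dbar\alpha_j$ bounded tends to zero in $L^2_{\rm loc}(\Omega)$.

\begin{lemma}\label{lem-weyl}
(1) The reduced cohomology in degree $(n,n-1)$ is isomorphic to $\cA$.\\
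(2) If the range of $\dbar$ in $L^2_{n,n-1}(\Omega)$ is not closed, there is a Weyl sequence whose orthogonal projections on $Z$ tend to zero in norm.\\
(3) $H^{n,n-1}_{L^2}(\Omega)$ is infinite dimensional if and only if there is a Weyl sequence.
\end{lemma}

\begin{proof}
(1) The kernel of $\dbar$ is $J(B^\perp)$ and the closure of the range is $J(Z^\perp)$. So the reduced cohomology is isomorphic to $Z\cap B^\perp\cong Z/B\cong\cA$.

(2) There are unit vectors $\beta_j\in\cD\cap Z^\perp$ with $\partial\beta_j\to0$. Every weak limit point lies in $Z\cap Z^\perp$, so $\beta_j\rightharpoonup0$. As $\beta_j\perp B$, the sequence $\dv\beta_j=-A\beta_j$ is bounded. By \eqref{eq-gauge} we may take $\Pi\beta_j/\norm{\Pi\beta_j}$.

(3) If the cohomology is infinite dimensional, then either (2) applies or $\cA$ contains an infinite orthonormal sequence. If it is finite dimensional, then the range is closed and $\dim\cA<\infty$. Given a Weyl sequence, we could then find $\gamma_j\in Z$ with $\alpha_j-\gamma_j\to0$. Hence $\alpha_j-\Pi\gamma_j\to0$ with $\Pi\gamma_j\in\cA$, which is impossible for weakly null unit vectors.
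\end{proof}

The next lemma is a form of the Morrey--Kohn identity. Using $\dv$ in place of a Hilbert space adjoint avoids torsion terms on non-K\"ahler surfaces.

\begin{lemma}\label{lem-basic}
Assume \eqref{eq-H}, and let $\alpha,\beta\in\cG$.\\
(1) $\norm{\dbar\alpha}\leq\norm{\partial\alpha}$. In particular the elements of $\cA$ are closed holomorphic $1$-forms.\\
(2) If $\gamma=\alpha\wedge\beta$ or $\gamma=\alpha\wedge\ol\beta$, then $d\widetilde\gamma=\widetilde{d\gamma}$ on $X$.\\
(3) If $\alpha,\beta\in\cA$, then $\alpha\wedge\beta=0$.
\end{lemma}

\begin{proof}
First let $\alpha\in\cD$ be smooth on $\ol\Omega$, so that $\alpha=a\,\partial\rho$ at points of $M$. By \eqref{eq-H} and pointwise linear algebra,
\[
\frac{1}{(n-2)!}\,d\left(\alpha\wedge d\ol\alpha\wedge\omega^{n-2}\right)
=\left(\abs{\partial\alpha}^2+\abs{\dv\alpha}^2-\abs{\dbar\alpha}^2\right)dV .
\]
After pulling back to $M$ we have $\partial\rho=-\dbar\rho=\frac i2d^c\rho$, and hence $\alpha\wedge d\ol\alpha=\frac12\abs a^2d^c\rho\wedge i\partial\dbar\rho$. Stokes' theorem and pseudoconvexity give
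\begin{equation}\label{eq-basic}
\norm{\dbar\alpha}^2\leq\norm{\partial\alpha}^2+\norm{\dv\alpha}^2 .
\end{equation}
If $\beta\in\cD$ is smooth as well, both $\alpha\wedge\beta$ and $\alpha\wedge\ol\beta$ pull back to zero on $M$, so the identity in (2) holds.

Now $J\cG\subset\dom\dbar\cap\dom\dbar^*$. By the density lemma \cite[Proposition~2.1.1]{Ho}, each element of $\cG$ is a limit of smooth elements of $\cD$ in the norm $\norm\alpha+\norm{\partial\alpha}+\norm{\dv\alpha}$. By \eqref{eq-basic} their exterior derivatives converge in $L^2$. This proves (1) and (2). In (3), the extension of $\alpha\wedge\beta$ by zero is a closed $(2,0)$-current, hence a holomorphic form, and it vanishes outside $\Omega$.
\end{proof}

Everything above applies equally to forms with values in a flat unitary line bundle $E$ over a neighborhood of $\ol\Omega$, by working in parallel unit frames. The maximum principle for $P$ follows from
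\begin{equation}\label{eq-sub}
P\abs u^2=\abs{\partial u}^2+\abs{\dbar u}^2\qquad\text{when }Pu=0 .
\end{equation}
We write $Z(E)$ and $\cA(E)$ for the corresponding spaces. In Lemma~\ref{lem-basic}, $\alpha$ and $\beta$ may take values in different bundles.

\section{Complex hypersurfaces in boundaries of domains}\label{sec-hyp}

A \emph{complex hypersurface in $M$} is a connected complex manifold $L$ of dimension $n-1$, injectively and holomorphically immersed in $X$ with image in $M$. It is given the induced metric. We say that $L$ has \emph{polynomial growth} if it is complete and the volume of the ball of radius $R$ about a fixed point is bounded by a polynomial in $R$.

\begin{proposition}\label{prop-tool}
Suppose that $M$ contains a complex hypersurface $L$ such that
\begin{equation}\label{eq-inf}
\inf\left\{\norm{\dbar\chi}_{L^2(L)}\colon \chi\in\mathcal C^\infty_0(L),\ \norm\chi_{L^2(L)}=1\right\}=0 .
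\end{equation}
Then $H^{n,n-1}_{L^2}(\Omega)$ is infinite dimensional.
\end{proposition}

We need a normal form along $L$. It expresses a known consequence of pseudoconvexity (cf.\ \cite{BS}).

\begin{lemma}\label{lem-normal}
Near each point of $L$ there are holomorphic coordinates $(z,w)\in\cx^{n-1}\times\cx$ and a defining function $r$ of $\Omega$ such that the local piece of $L$ is $\{w=0\}$ and $r=-2\Re w+O(\abs w^2)$.
\end{lemma}

\begin{proof}
Start with any coordinates in which $L=\{w=0\}$. Dividing $\rho$ by a positive function of $z$, we get $r=-2\Re(e^{i\theta(z)}w)+O(\abs w^2)$ with $\theta$ real. Fix $z$ and $\xi\in\cx^{n-1}$. For small real $t$ there is a point of $M$ with $w=ite^{-i\theta}+O(t^2)$. At this point $(\xi,\zeta)$ is complex tangent for $\zeta=2te^{-i\theta}\theta_\xi+O(t^2)$, and
\[
r_{\xi\ol\xi}=2t\,\theta_{\xi\ol\xi}+O(t^2),\qquad
r_{w\ol\xi}\,\zeta=-2it\abs{\theta_\xi}^2+O(t^2).
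\]
So the Levi form on this vector equals $2t\,\theta_{\xi\ol\xi}+O(t^2)$. It is nonnegative for both signs of $t$, so $\theta$ is pluriharmonic. Write $\theta=\Im g$ with $g$ holomorphic, and replace $w$ by $e^gw$ and $r$ by $e^{\Re g}r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-tool}]
Fix a nonzero $\chi\in\mathcal C_0^\infty(L)$, and replace $L$ by a relatively compact open subset containing its support. Then $L$ is a closed submanifold of an open set $U\subset X$, and we extend $\chi$ to an element of $\mathcal C^\infty_0(U)$. Cover $L\cap\supp\chi$ by finitely many charts $U_k\subset U$ as in Lemma~\ref{lem-normal}, with $L\cap U_k=\{w_k=0\}$ and defining functions $r_k$. We take them so small that $\Re w_k\geq-\frac12\abs{w_k}$ on $\ol\Omega\cap U_k$. On this set, for $0<\epsilon<1$,
\[
\abs{w_k+\epsilon}\geq\tfrac12(\abs{w_k}+\epsilon).
\]
Choose $\chi_k\in\mathcal C^\infty_0(U_k)$ with $\sum\chi_k=\chi$ near $L$, and define
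\[
\sigma_k=\frac1{w_k+\epsilon}\cdot\frac{\partial r_k}{\partial r_k/\partial w_k},\qquad
\alpha_\epsilon=\sum_k\chi_k\sigma_k .
\]
The form $\alpha_\epsilon$ is smooth on $\ol\Omega$ and is a multiple of $\partial\rho$ at points of $M$. So it lies in $\cD$.

All estimates below are uniform in $\epsilon$. We have $\sigma_k=(dw_k+\gamma_k)/(w_k+\epsilon)$, where $\gamma_k$ is smooth and vanishes to second order on $L$. Therefore
\[
\sigma_k=\frac{dw_k}{w_k+\epsilon}+O(1),\qquad d\sigma_k=O(1).
\]
Along $L\cap U_k\cap U_l$, both $d\Re w_k$ and $d\Re w_l$ are negative multiples of $d\rho$. So the holomorphic function $w_k/w_l$ is positive on $L$, and hence locally constant there. Thus $w_k=aw_l+O(w_l^2)$ with a constant $a>0$, and
\[
\frac{dw_k}{w_k+\epsilon}-\frac{dw_l}{w_l+\epsilon}
=O\left(\frac{\abs{w_l}^2+\epsilon}{(\abs{w_l}+\epsilon)^2}\right).
\]
The right side is bounded in $L^2$. It follows that near a point of $L\cap U_l$, up to forms bounded in $L^2$,
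\begin{equation}\label{eq-local}
\alpha_\epsilon\equiv\chi\,\frac{dw_l}{w_l+\epsilon},\qquad
d\alpha_\epsilon\equiv d\chi\wedge\frac{dw_l}{w_l+\epsilon}.
\end{equation}
Away from $L$ both $\alpha_\epsilon$ and $d\alpha_\epsilon$ are bounded.

The slices of $\Omega$ in the $w_l$-direction are tangent to a half-plane at the origin. So polar coordinates give, for continuous $\phi$ with compact support in $U_l$,
\[
\lim_{\epsilon\to0}\frac1{\log(1/\epsilon)}\int_\Omega\phi\,\frac{\abs{dw_l}^2}{\abs{w_l+\epsilon}^2}\,dV=2\pi\int_L\phi\,dV_L .
\]
On $L$ we have $\abs{\partial\chi\wedge dw_l}=\abs{\partial(\chi|_L)}\abs{dw_l}$. By a partition of unity,
\[
\frac{\norm{\alpha_\epsilon}^2}{\log(1/\epsilon)}\to2\pi\norm\chi^2_{L^2(L)},\qquad
\frac{\norm{\partial\alpha_\epsilon}^2}{\log(1/\epsilon)}\to2\pi\norm{\partial(\chi|_L)}^2_{L^2(L)},
\]
and $\norm{\dbar\alpha_\epsilon}=O(\norm{\alpha_\epsilon})$. Consequently $\widehat\alpha_\epsilon=\alpha_\epsilon/\norm{\alpha_\epsilon}$ tends weakly to zero and satisfies the hypothesis of \eqref{eq-gauge}. The forms $\Pi\widehat\alpha_\epsilon\in\cG$ then tend weakly to zero, their norms tend to $1$, and
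\[
\norm{\partial\Pi\widehat\alpha_\epsilon}\to\norm{\partial(\chi|_L)}_{L^2(L)}/\norm\chi_{L^2(L)} .
\]
By \eqref{eq-inf} and complex conjugation, this limit can be made arbitrarily small. A diagonal choice gives a Weyl sequence, and Lemma~\ref{lem-weyl} applies.
\end{proof}

We next extract a hypersurface from a current. Note that $M$ is not assumed to be Levi-flat.

\begin{lemma}\label{lem-leaf}
If $M$ carries a closed current $T$, then $K=\supp T$ is laminated by complex hypersurfaces of polynomial growth.
\end{lemma}

\begin{proof}
The coefficients of $T$ are measures, so $\rho T=0$ and $d\rho\wedge T=d(\rho T)=0$. Separating types, $\partial\rho\wedge T=\dbar\rho\wedge T=0$. Hence $T$ is a nonnegative measure on $M$ times $d\rho\wedge d^c\rho$. In other words, $T$ is the direct image of a closed current $S$ of degree one on $M$, which is a nonnegative measure times $\eta=d^c\rho|_M$.

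Near a point of $M$ choose coordinates $(x,t)$, with $x$ in a ball $\mathbb B\subset\rl^{2n-2}$ centered at $0$ and $t$ in an interval, such that $\eta(\partial/\partial t)>0$. Lifting the radii of $\mathbb B$ to curves tangent to $HM=\ker\eta$, and shrinking, we can arrange that the curves $s\mapsto(sx,t)$ are tangent to $HM$. Then $\eta$ is a positive multiple of $dt-\sum a_kdx_k$, where $\sum x_ka_k=0$. Write $S=dG$ for a distribution $G$. Then
\[
G_t\geq0,\qquad G_{x_k}=-a_kG_t,\qquad \textstyle\sum x_kG_{x_k}=0 .
\]
The last equation says that $G$ is invariant under $m_s(x,t)=(sx,t)$, $0<s\leq1$. Therefore
\[
G_{x_k}=s\,m_s^*(G_{x_k})=-s\,(a_k\circ m_s)\,G_t\longrightarrow0\qquad(s\to0).
\]
So $G=G(t)$ is a nondecreasing function, which we take left continuous. In the chart, $K=\mathbb B\times\supp G'$, and all $a_k$ vanish on $K$. The \emph{plaques} $\mathbb B\times\{t\}\subset K$ are thus integral manifolds of $HM$, and hence complex hypersurfaces. Since $dt=0$ on $HM$ along $K$, two plaques of different charts agree near any common point. They fit together into leaves.

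Cover $K$ by finitely many product neighborhoods $V_k$, each relatively compact in such a chart, with functions $G_k$. On an overlap of the charts $d(G_k-G_l)=0$, so $G_k-G_l$ agrees almost everywhere with a locally constant function. It also agrees with this function at each point of $K$. Indeed, the negative side of the plaque through the point is the same in both charts, and we may approach the point from that side. So the differences $G_k-G_l$ on the sets $K\cap V_k\cap V_l$ take values in one finite set $\Sigma\ni0$.

Consider chains of successively intersecting plaques of the $V_k$, starting from a fixed plaque. After at most $N$ steps, the value of $G_k$ on the last plaque is one of at most $(N+1)^{\#\Sigma}$ numbers. At most two plaques of $V_k$ share a value, because $G_k(t_1)<G_k(t_3)$ whenever $t_1<t_2<t_3$ lie in $\supp G_k'$. So the number of plaques reached in $N$ steps is polynomial in $N$. By the Lebesgue number lemma, these plaques cover a leafwise ball of radius $cN$, with $c>0$ fixed. They are relatively compact in the leaf and have uniformly bounded volume. The leaf is therefore complete and of polynomial growth.
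\end{proof}

\begin{proposition}\label{prop-infinite}
Assume \eqref{eq-H}. The following are equivalent:
\begin{enumerate}
\item $H^{n,n-1}_{L^2}(\Omega)$ is infinite dimensional;
\item $M$ carries a closed current;
\item $M$ contains a complex hypersurface of polynomial growth.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and let $\alpha_j$ be a Weyl sequence. By Lemma~\ref{lem-basic}, $d\alpha_j\to0$ in $L^2$, so $\alpha_j\to0$ in $L^2_{\rm loc}(\Omega)$. The positive currents $T_j=i\,\widetilde{\alpha_j}\wedge\ol{\widetilde{\alpha_j}}$ have mass one, and $dT_j\to0$ in $L^1$ by Lemma~\ref{lem-basic}(2). Any weak limit point is a closed positive current of mass one supported in $M$. This gives (2), and (2) implies (3) by Lemma~\ref{lem-leaf}.

Assume (3), and let $\mathcal V(R)$ be the volume of the ball of radius $R$ in the hypersurface. By polynomial growth, $\mathcal V(2R)/\mathcal V(R)$ is bounded along some sequence $R\to\infty$. Cutoff functions equal to $1$ on the ball of radius $R$, supported in the ball of radius $2R$, and with gradient $O(1/R)$, then give \eqref{eq-inf}. So (1) holds.
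\end{proof}

\section{The proof of Theorem~\ref{thm-main}}\label{sec-proof}

In this section we assume \eqref{eq-H}.

\subsection{The reduced cohomology}

\begin{proposition}\label{prop-exh}
Suppose that $\cA\neq0$. Then $M$ is Levi-flat, and there is a smooth function $v:\Omega\to(0,1]$ which tends to $0$ at $M$ and satisfies $\partial v\wedge\beta=0$ for all $\beta\in\cA$. Moreover $\Omega$ is not Stein, and $M$ carries a closed current.
\end{proposition}

\begin{proof}
Fix a nonzero $\alpha\in\cA$. For a small ball $U$ about a point of $M$, write $\alpha=dF$ with $F\in W^1(U\cap\Omega)$ holomorphic. Let $f$ be the trace of $F$ on $U\cap M$. Then $f$ is not constant on any open set. Otherwise the extension of $F$ by that constant would be in $W^1$ and holomorphic across $M$, forcing $\alpha=0$.

For a test form $\psi$ of bidegree $(n,n-2)$ in $U$,
\[
\int_M\ol f\,\dbar\psi=\int_\Omega\ol\alpha\wedge\dbar\psi=0,
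\]
since $\partial\widetilde\alpha=0$. So $\ol f$ is a CR function, as is $f$. Hence $f$ is annihilated, as a distribution, by all sections of $HM$ and by their brackets. Where the Levi form is nonzero these span $TM$, and $f$ would be locally constant. Therefore $M$ is Levi-flat.

Let $\lambda\in\cx$. The periods of $\Re(\lambda\alpha)$ define a character of $\pi_1(\Omega)$, and hence a flat unitary line bundle $E$ on a neighborhood of $\ol\Omega$ of the same homotopy type. It has a section $s\in W^1(\Omega,E)$ given in parallel frames by $s=e^{i\Re(\lambda F)}$, where $F$ is a local primitive of $\alpha$. We have
\[
\partial s=\tfrac{i\lambda}2\,s\,\alpha,\qquad \partial\ol s=-\tfrac{i\lambda}2\,\ol s\,\alpha .
\]
Approximating a $W^1$ extension of $s$ by smooth sections shows that $\partial(s\widetilde\alpha)=\partial s\wedge\widetilde\alpha=0$. So $\partial s\in Z(E)$, and likewise $\partial\ol s\in Z(\ol E)$.

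Let $u=s-P^{-1}Ps$ be the solution of $Pu=0$ with the same trace as $s$. Then
\[
\partial u=\Pi\partial s\in\cA(E),\qquad \partial\ol u=\Pi\partial\ol s\in\cA(\ol E).
\]
By Lemma~\ref{lem-basic}, $u$ is pluriharmonic in parallel frames, and $\partial u\wedge\beta=\partial\ol u\wedge\beta=0$ for all $\beta\in\cA$. The section $s$ is a limit in $W^1$ of smooth sections of length at most one, so $\abs u\leq1$ by \eqref{eq-sub}. Put $v=1-\abs u^2$. Then $v\in W^1_0(\Omega)$ and $\partial v\wedge\beta=0$ for all $\beta\in\cA$. By the strong maximum principle, either $v>0$ or $v\equiv0$.

If $v\equiv0$, then $u$ is parallel by \eqref{eq-sub}, so $e^{i\Re(\lambda f)}$ is locally constant. If this happened for all four values $\lambda=1,\sqrt2,i,i\sqrt2$, then $f$ would be locally constant. We may therefore fix $\lambda$ with $v>0$.

We claim that $v\to0$ at $M$. (This is an instance of a phenomenon found in \cite{BN}, but we give a direct proof.) In local holomorphic coordinates the leaves of $M$ are graphs $w=\varphi(z,t)$, with $\varphi$ smooth, holomorphic in $z$, and $\varphi_t\neq0$. Orient $t$ so that $i\varphi_t$ points into $\Omega$. The maps
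\[
\Psi_t(z,\tau)=\big(z,\ \varphi(z,t)+i\tau\varphi_t(z,t)\big)
\]
are biholomorphic in $(z,\tau)$, with Jacobians bounded above and below. Every point $p\in\Omega$ near $M$ has the form $\Psi_t(z_0,\epsilon)$ with $\epsilon\asymp\delta(p)$. Since
\[
\varphi(z,t)+i\tau\varphi_t(z,t)=\varphi(z,t-\Im\tau)+i(\Re\tau)\varphi_t(z,t)+O(\abs\tau^2),
\]
the map $\Psi_t$ sends $\{\abs{z-z_0}<c,\ \abs{\tau-\epsilon}<\epsilon/2\}$ into the part of $\Omega$ where $\delta\asymp\epsilon$. Here $c$ and the implied constants do not depend on $p$.

Suppose that $v(p)\geq c_0>0$. As $u\circ\Psi_t$ is pluriharmonic and bounded by $1$, the gradient estimate gives $v\geq c_0/2$ on the image of the same set shrunk by a factor depending only on $c_0$. This image has volume $\asymp\epsilon^2$. Hence
\[
\int_{\{\delta<C\delta(p)\}}v^2\delta^{-2}\,dV\geq c_1>0,
\]
with $c_1$ independent of $p$. But $v^2\delta^{-2}$ is integrable by Hardy's inequality, so $p$ cannot be arbitrarily close to $M$. This proves the claim.

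Finally, choose $\psi_k\geq0$ in $\mathcal C_0^\infty((0,1/k))$ with $\psi_k(v)\not\equiv0$. Since $dv\wedge\alpha\wedge\ol\alpha=0$, the forms $T_k=\psi_k(v)\,i\alpha\wedge\ol\alpha$ are closed. They are positive, nonzero, and compactly supported in $\Omega$. So $\Omega$ has no exact K\"ahler form, and is not Stein. After normalization to mass one, the $T_k$ have a limit point which is a closed current supported in $M$.
\end{proof}

\begin{proposition}\label{prop-two}
If $\dim\cA\geq2$, then $M$ is a union of compact complex hypersurfaces.
\end{proposition}

\begin{proof}
Let $\alpha_1,\alpha_2\in\cA$ be linearly independent, and let $v$ be as in Proposition~\ref{prop-exh}. By Lemma~\ref{lem-basic}, $\alpha_1=g\alpha_2$ for a nonconstant meromorphic function $g$, and $dg\wedge\alpha_2=0$. Near a generic point of an irreducible component of a level set $\{g=c\}$, the function $g-c$ (or $1/g$) is a power of a local coordinate $w$. Then $\alpha_2$ is a multiple of $dw$, and hence so is $\partial v$. Thus $v$ is constant on each such component, and the local primitives of $\alpha_2$ are locally constant on it.

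At a point of indeterminacy of $g$, infinitely many distinct germs of hypersurfaces would therefore lie in one level set of a primitive of $\alpha_2$. This is impossible, so $g:\Omega\to\p^1$ is holomorphic. The connected components of its fibers lie in level sets of $v$, and so are compact. For a map with this property the Stein factorization exists \cite{Car}. That is, these components are the fibers of a proper holomorphic map $\pi$ of $\Omega$ onto a Riemann surface.

There is a smooth function $\psi>0$ on $\ol\Omega$ with $\partial\dbar(\psi\omega^{n-1})=0$. Indeed, this is the adjoint equation of $Pu=0$. It is solved by the Green function of $P$ on a slightly larger domain, as a function of its second variable, when the first is fixed outside $\ol\Omega$. The direct image $\pi_*(\psi\omega^{n-1})$ is a nonnegative harmonic function. Its pullback $h$ to $\Omega$ satisfies $Ph=0$, and on a regular fiber of $\pi$ it is comparable to the volume of that fiber.

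The function $h$ cannot tend to $+\infty$ at all points of an open set $W\subset M$. If it did, take a solution of $Pk=0$ whose boundary values are nonnegative, not identically zero, and supported in $W$. The maximum principle would give $h\geq Nk$ for all $N$, while $k>0$ in $\Omega$. So for a dense set of $p\in M$ there are regular fibers $Y_j$ of bounded volume containing points $p_j\to p$. By Bishop's theorem \cite{Bi}, a subsequence of the $Y_j$ converges to a compact analytic set $Y\ni p$ of pure dimension $n-1$. Since $v=v(p_j)\to0$ on $Y_j$, we have $Y\subset M$. Hence $Y$ is a finite union of leaves of the Levi foliation, each of them compact.

The compact leaves are thus dense in $M$. By a theorem of Haefliger \cite{Hae}, the union of the compact leaves of a codimension one foliation of a compact manifold is closed. So all leaves are compact.
\end{proof}

\subsection{Boundaries with compact leaves}

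\begin{proposition}\label{prop-closed}
If $M$ is a union of compact complex hypersurfaces, then $\dbar$ has closed range in $L^2_{n,n-1}(\Omega)$.
\end{proposition}

\begin{proof}
Here $M$ is Levi-flat, and its foliation is cooriented with all leaves compact. The holonomy is trivial, since an increasing germ other than the identity has infinite orbits. By Reeb stability each leaf has a saturated product neighborhood.

Fix a leaf $L$, and a smooth real function $\kappa$ on $M$ which is constant on leaves and has $d\kappa\neq0$ along $L$. Let $u\in\mathcal C^\infty(\ol\Omega)$ solve $Pu=0$, $u|_M=\kappa$. Then $\beta=\partial u$ lies in $\cA$, does not vanish at any point of $L$, and pulls back to zero on each leaf. So near $L$ we have $\beta=dF$, where $F$ is smooth up to the boundary, holomorphic inside, and constant on the leaves of $M$. By Ehresmann's theorem, $L$ has a neighborhood $N$ in $\ol\Omega$ which is diffeomorphic to $L\times\Delta$, with $F$ as the projection. Here $\Delta\subset\cx$ is diffeomorphic to a half-disc, and we may assume that $\abs\beta$ is bounded below on $N$. For $b\in L^2(\Delta)$,
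\begin{equation}\label{eq-inZ}
\mathbf 1_N\,b(F)\,\beta\in Z .
\end{equation}
This is clear if $b$ is smooth with compact support in the interior of $\Delta$, and follows in general by density.

Suppose that the range is not closed, and take a Weyl sequence $\alpha_j$ as in Lemma~\ref{lem-weyl}(2). By Lemma~\ref{lem-basic}, $d\alpha_j\to0$ in $L^2$. By the same lemma, the extension of $\alpha_j\wedge\beta$ by zero is a weakly null sequence of $(2,0)$-forms on $X$ whose $\dbar$ tends to zero in $L^2$. By ellipticity and Rellich's lemma, it tends to zero in $W^1$.

On $N$ write $\alpha_j=a_j\beta+\sigma_j$, with $\sigma_j$ pointwise orthogonal to $\beta$. The form $\sigma_j$ is obtained from $\alpha_j\wedge\beta$ by a smooth bundle map, so $\sigma_j\to0$ in $W^1(N)$. Hence
\[
da_j\wedge dF=d\alpha_j-d\sigma_j\to0\quad\text{in }L^2(N),
\]
and the gradient of $a_j$ along the fibers of $F$ tends to zero in $L^2(N)$. The Poincar\'e inequality on $L$ gives $b_j\in L^2(\Delta)$ with $a_j-b_j(F)\to0$ in $L^2(N)$. By \eqref{eq-inZ} and the choice of $\alpha_j$,
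\[
\norm{\alpha_j}^2_{L^2(N)}=\big(\alpha_j,\mathbf 1_N\,b_j(F)\beta\big)+o(1)\to0 .
\]
Finitely many such sets $N$ cover a neighborhood of $M$ in $\ol\Omega$, and $\alpha_j\to0$ in $L^2_{\rm loc}(\Omega)$. This contradicts $\norm{\alpha_j}=1$.
\end{proof}

\subsection{End of the proof}
If $M$ carries no closed current, the cohomology is finite dimensional by Proposition~\ref{prop-infinite}. It is then Hausdorff, hence isomorphic to $\cA$, and $\cA=0$ by Proposition~\ref{prop-exh}. This proves (a).

In cases (b) and (c), $M$ carries a closed current, so the cohomology is infinite dimensional. In case (b) it is Hausdorff by Proposition~\ref{prop-closed}. Thus $\cA\neq0$, and $\Omega$ is not Stein by Proposition~\ref{prop-exh}. In case (c), Proposition~\ref{prop-two} gives $\dim\cA\leq1$, so the cohomology differs from the reduced cohomology and the range is not closed. If $\Omega$ is Stein, then $\cA=0$ by Proposition~\ref{prop-exh}. This proves Theorem~\ref{thm-main}. Corollary~\ref{cor-stein} follows from it and Proposition~\ref{prop-infinite}.\qed

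\section{Ohsawa's domain and other examples}\label{sec-ex}

\subsection{The domain $\oh$}
Let $\e=\cx^*/\langle q\rangle$ with $q>1$ real, let $X=\p^1\times\e$, and let
\[
\oh=\{(z,[w])\in X\colon\Re(zw)>0\}.
\]
This domain is biholomorphic to the product of $\cx^*$ and an annulus, and its boundary contains the torus $L=\{0\}\times\e$; see \cite{Oh,CS}. Put
\[
\psi=\frac{dw}w,\qquad g=\frac{d\ol z\wedge dz\wedge\psi}{(1+\abs z^2)^2}.
\]
The class of $g$ spans $H^{2,1}(X)$. It is shown in \cite[Proposition~5.4]{CS} that $g|_\oh$ is not $\dbar$ of a form in $L^2_{2,0}(\oh)$. Chakrabarti and Shaw asked whether it is in the closure of the range, and what happens in other degrees.

\begin{proposition}
For $p=0,1,2$, the space $H^{p,1}_{L^2}(\oh)$ is infinite dimensional and its reduced cohomology is zero. In particular it is not Hausdorff, and $g|_\oh$ is in the closure of the range of $\dbar$.
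\end{proposition}

\begin{proof}
The case $p=2$ follows from Corollary~\ref{cor-stein}. The holomorphic cotangent bundle of $X$ is the direct sum of the canonical bundle and the trivial bundle, so it remains to treat $p=0$.

Use a K\"ahler metric on $X$ equal to $i(dz\wedge d\ol z+\psi\wedge\ol\psi)$ near $L$. Construct $\alpha_\epsilon$ as in Proposition~\ref{prop-tool}, supported in that neighborhood and with $\chi=1$ near $L$. By \eqref{eq-local}, $\norm{d\alpha_\epsilon}$ is bounded, while $\norm{\alpha_\epsilon}\to\infty$. Define $(0,1)$-forms $g_\epsilon$ by $J\widehat\alpha_\epsilon=dz\wedge\psi\wedge g_\epsilon$. Since $dz\wedge\psi$ is holomorphic and of length one on the support, the $g_\epsilon$ are weakly null unit vectors in $\dom\dbar^*$, with $\dbar g_\epsilon\to0$ and $\dbar^*g_\epsilon\to0$. The range of $\dbar$ is always closed in the top degree. If $H^{0,1}_{L^2}(\oh)$ were finite dimensional, the $g_\epsilon$ would therefore approach the finite dimensional space of harmonic forms, which is impossible.

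Now let $h\in L^2_{0,1}(\oh)$ satisfy $\dbar h=0$ and $\dbar^*h=0$. The $(2,1)$-form $f=\ast\ol h$ has $\dbar\widetilde f=0$ on $X$. So $\widetilde f=cg+\dbar\sigma$ with $c\in\cx$ and $\sigma\in W^1_{2,0}(X)$. The map $z\mapsto-z$ preserves $g$ and exchanges $\oh$ with $X\setminus\ol\oh$, where $\widetilde f=0$. By the result quoted above, $c=0$. Then $\sigma$ is a square integrable holomorphic $2$-form on $X\setminus\ol\oh$. It vanishes there by Fubini's theorem, because $\cx^*$ has no nonzero square integrable holomorphic $1$-form. So $\sigma\in W^1_0(\oh)$, and $\norm h^2=\int_\oh h\wedge\dbar\sigma=0$.
\end{proof}

\subsection{Three classes of domains}
Assume the hypotheses of Theorem~\ref{thm-main}.

\smallskip\noindent
\emph{Real analytic boundaries.} Suppose that $M$ is connected, real analytic, and not Levi-flat. Then $H^{n,n-1}_{L^2}(\Omega)$ is non-Hausdorff if $M$ contains a compact complex hypersurface, and is zero otherwise. Indeed, the Levi form vanishes on the plaques of Lemma~\ref{lem-leaf}, and through each point there is an analytic transversal arc on which it has isolated zeros. So the plaques are isolated, and the leaves are compact.

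\smallskip\noindent
\emph{Flat disc bundles.} Let $\Omega$ be a flat disc bundle over a compact Riemann surface, inside the associated ruled surface, with holonomy group $\Gamma\subset\operatorname{Aut}(\mathbb D)$. Closed currents on $M$ correspond to $\Gamma$-invariant measures on the circle, and all leaves are compact exactly when $\Gamma$ is finite. So $H^{2,1}_{L^2}(\Omega)$ is zero if $\Gamma$ preserves no probability measure on the circle, is an infinite dimensional Hilbert space if $\Gamma$ is finite, and is non-Hausdorff otherwise.

\smallskip\noindent
\emph{Stein domains in K\"ahler manifolds of dimension $n\geq3$.} Here $H^{2n-2}(\Omega,\rl)=0$, because $2n-2>n$. So $\omega^{n-1}$ is exact near $\ol\Omega$, and $M$ carries no closed current. Hence $H^{n,n-1}_{L^2}(\Omega)=0$. For Stein domains in K\"ahler manifolds, non-closed range in degree $(n,n-1)$ thus occurs only in dimension two.

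\subsection{The K\"ahler hypothesis}
The following construction is modeled on those of Inoue and of Oeljeklaus and Toma \cite{OT}.

\begin{proposition}
For each $n\geq3$ there is a smoothly bounded pseudoconvex domain $\Omega$, relatively compact in a complex $n$-manifold, such that $b\Omega$ carries no closed current and $H^{n,n-1}_{L^2}(\Omega)$ is infinite dimensional.
\end{proposition}

\begin{proof}
The polynomial $x^2(x-2)(x-4)+1$ has two real roots $\lambda>\nu>2$ and two non-real roots $\mu,\ol\mu$, with $\lambda\nu\abs\mu^2=1$. It is irreducible over $\mathbb Q$, since it has no rational root and $\lambda\nu\neq\pm1$. Let $R$ be the lattice in $\rl\times\cx\times\rl$ formed by the points $(m(\lambda),m(\mu),m(\nu))$, $m\in\mathbb Z[x]$. Let $\mathbb H$ be the upper half-plane, write $y=\Im z$, and let $\Gamma$ be the group acting on $\mathbb H\times\cx^2$ generated by the translations in $R$ and the map
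\[
(z,\zeta,w)\mapsto(\lambda z,\mu\zeta,\nu w).
\]
The action is free and properly discontinuous. Let $X$ be the quotient. Define $a\in(0,1)$ by $\nu=\lambda^a$, and let
\[
\Omega=\{0<\Im w<y^a\}/\Gamma .
\]
This domain is relatively compact in $X$. It is pseudoconvex, since $\Im w-y^a$ is plurisubharmonic.

On the boundary component $\{\Im w=y^a\}$ the Levi form is nowhere zero, so by Lemma~\ref{lem-leaf} this component carries no closed current. A closed current on $\{\Im w=0\}$ would lift to a nonzero Radon measure in the variable $\Re w$, invariant under $\mathbb Z[\nu]$ and under multiplication by $\nu$. The group $\mathbb Z[\nu]$ is dense in $\rl$, so this measure would be a multiple of Lebesgue measure, which is not invariant under multiplication by $\nu$. So $b\Omega$ carries no closed current.

For all but countably many $t\in\rl$, the leaf $L=\{w=t\}=\mathbb H\times\cx$ injects into $X$. The metric
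\[
y^{-2}\abs{dz}^2+y^{1+a}\abs{d\zeta}^2+y^{-2a}\abs{dw}^2
\]
is $\Gamma$-invariant, and induces on $L$ a constant multiple of $y^{a-1}$ times the Euclidean volume. The function $(z+i)^{-2}$ lies in $L^2(\mathbb H,y^{a-1})$. Choose $\kappa_j\in\mathcal C_0^\infty(\mathbb H)$ increasing to $1$, with hyperbolic gradients tending uniformly to zero, and a nonzero $\kappa\in\mathcal C^\infty_0(\cx)$. For $\chi=\kappa_j(z)(z+i)^{-2}\kappa(\zeta/s)$, the ratio $\norm{\dbar\chi}/\norm\chi$ tends to zero when first $s\to\infty$ and then $j\to\infty$. So \eqref{eq-inf} holds, and Proposition~\ref{prop-tool} applies, since it does not require \eqref{eq-H}. For $n>3$, the same argument works on $\Omega\times\p^{n-3}$.
\end{proof}

\bigskip
\noindent{\bf Remarks:}

\smallskip\noindent
(1) The bound on the reduced cohomology in Theorem~\ref{thm-main}(c) is attained. Take a complex torus on which $\Re z_1$ is defined modulo $\mathbb Z$ and the leaves of $dz_1=0$ are not compact. On Grauert's domain $\{0<\Re z_1<\frac12\}$, the form $dz_1$ lies in $\cA$.

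\smallskip\noindent
(2) Theorem~\ref{thm-main} concerns the degree $(n,n-1)$ only. Except on $\oh$, we have not determined when the range is closed in other degrees. Nor have we decided whether, for Stein surfaces, case (a) is equivalent to positivity of the strong Diederich--Forn\ae ss index studied in \cite{Ha}.

\end{document}
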